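\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,enumitem,fullpage,parskip}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathop{\mathbb{E}}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Dec}{\mathsf{Dec}}
\newcommand{\id}{\mathrm{id}}

\title{Delta Functions\\and\\a Barrier to Polylogarithmic PIR}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Can a constant number of servers support Private Information Retrieval (PIR) on an $N$-bit database with polylogarithmic communication? Ghasemi and Kopparty showed that the known matching vector families cannot achieve this, whatever decoding polynomial is used. Ball, Podolskii and Prior have since reached communication $\exp(O((\log\log N)^2))$ by a different method.

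We prove a barrier that applies to both approaches. Call a one-round scheme \emph{local} if each query symbol is influenced by at most $(\log N)^{1-\varepsilon}$ bits of the index, and the user decodes from a sum of answer symbols, each processed using at most that many bits of the index. We show that a local scheme with a constant number of servers needs $(\log N)^{\omega(1)}$ symbols. The alphabets are arbitrary, the queries need no algebraic structure, and the servers may compute arbitrary functions of the database. When the final sum is short, the bound holds even for schemes that barely beat a random guess.

In particular, no matching vector family described by polylogarithmically many monomials in the bits of the index has a decoding polynomial of constant sparsity, over any modulus. The main step extends the Ghasemi--Kopparty bound for delta functions from characters to a large, non-commutative class of functions.

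The question for unrestricted schemes remains open.
\end{abstract}

\section{Introduction}

A delta function on $\{0,1\}^n$ is nonzero at the origin and zero everywhere else. Ghasemi and Kopparty~\cite{GK} proved that a delta function is never a linear combination of $n$ characters of a product of cyclic groups. They deduced that one route to polylogarithmic PIR, better decoding polynomials for the known matching vector families, is closed.

This paper shows that the obstruction has little to do with characters. Index a database of $N=2^n$ bits by $x\in\{0,1\}^n$, and run a PIR scheme on the database whose only $1$ is at the origin. The contributions of the servers must then add up to a delta function of $x$. In the standard constructions these contributions have two features.
\begin{itemize}
\item {\bf Local queries:} A query is assembled from symbols. Each symbol is a fresh random pad, modified according to a few bits of $x$ and some earlier pads. Even when the dependencies are followed back, few bits of $x$ influence any one symbol.
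\item {\bf Local decoding:} The user combines each answer symbol with a few bits of $x$, adds the results, and decodes from the sum.
\end{itemize}
The Reed--Muller schemes~\cite{CGKS,WY}, the Matching Vector schemes built on the known families~\cite{Efr,DG,GKS}, and the scheme of Ball, Podolskii and Prior~\cite{BPP} all have this form. We prove that a constant number of such contributions cannot add up to a delta function unless the number of symbols is superpolynomial in $n$.

\subsection{Overview of Results}

Suppose first that ``a few'' means at most $d$, and that there are $t$ servers. We show that $n$ is then bounded by a function of $t$ and $d$ alone. Thus a scheme of constant locality with a constant number of servers handles only databases of bounded size, however large its symbols are. For $d=1$ the argument gives exactly the bound of~\cite{GK}.

Our main theorem allows locality as large as $n^{1-\varepsilon}$. It says that for constant $t$ the number of symbols is $n^{\omega(1)}$. At locality $n$ the model contains every perfectly private one-round scheme.

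\subsubsection*{Errors and nonlinear schemes}

The theorem has two forms. In the exact form, the user's sum lies in an arbitrary abelian group and is tested for being zero. In the robust form, the sum has at most $n^{\varepsilon/3}$ bits and is decoded in any way at all. The user may also send the servers $n^{\varepsilon/3}$ further bits that depend arbitrarily on the whole index. Even so, a scheme with $n^{O(1)}$ symbols has advantage at most $2^{-n^{\varepsilon/3}}$ over guessing.

\subsubsection*{Matching vector families}

The barrier of~\cite{GK} leaves open that better polynomials than those of~\cite{BBR,Gro} might give families of dimension $n^{O(1)}$, perhaps over a modulus that grows with $n$. We rule this out for every family whose vectors are given by $n^{O(1)}$ monomials in the bits of the index. For two servers we obtain the bound $n^{\Omega(\log n)}$, which matches the cost of~\cite{BPP} up to the constant in the exponent.

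\subsubsection*{What is not proved}

We do not settle whether polylogarithmic PIR with a constant number of servers exists. Our bound counts the local symbols from which the messages are built. It bounds the communication when those symbols are sent as they are, as in the schemes above. It does not do so if the user first compresses many local symbols into a few global ones. Also, our exponent $\omega(1)$ grows extremely slowly, since it is the inverse of a function defined by an Ackermann-type recursion.

\subsubsection*{Techniques}

We remove the servers by differencing. Take one server's query as the source of randomness, and subtract the two values obtained by changing one bit of $x$. That server's contribution becomes simpler, while every other contribution splits in two. The two halves, however, are more alike than the contributions we started with. We record these similarities in a tree, which evolves like a hydra of bounded height and therefore dies after a bounded number of steps.

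This is a version of Bergelson's PET induction~\cite{Ber}, whose set-theoretic and nilpotent forms appear in~\cite{BL,Lei}. Replacing subtraction by the Cauchy--Schwarz inequality gives a bound by a box norm, as in~\cite{BNS}. For queries that are polynomial translations of an abelian group, bounds of this kind are standard in additive combinatorics. The contribution here is a form of the induction for arbitrary permutations of the pads and for long answers, together with its consequences for PIR.

\subsection{PIR with a Constant Number of Servers}

In a $t$-server PIR scheme~\cite{CGKS}, a user sends one query to each of $t$ servers holding a database $f$, and recovers $f(x)$ from the answers. The distribution of each single query must not depend on $x$.

The Matching Vector schemes of Yekhanin~\cite{Yek} and Efremenko~\cite{Efr} first achieved communication $N^{o(1)}$. They were improved by Dvir and Gopi~\cite{DG} and by Ghasemi, Kopparty and Sudan~\cite{GKS}. With the families of~\cite{BBR,Gro}, such schemes cannot go below $\exp((\log N)^{1/t})$~\cite{GK}. Gupte and Ragavan~\cite{GR} essentially attained this bound, under a number-theoretic conjecture in general and unconditionally for $t\le 15$. Ball, Podolskii and Prior~\cite{BPP} then left this framework and obtained $\exp(O((\log\log N)^2))$ with two servers. They ask whether $(\log N)^{O(1)}$ is possible, and whether more servers help.

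For general schemes, the known lower bounds are constant multiples of $\log N$; see~\cite{WdW} and the discussion in~\cite{BPP}. Razborov and Yekhanin~\cite{RY} proved an $\Omega(N^{1/3})$ bound for bilinear group-based schemes with two servers, a class that the later constructions escape. The bounds on general matching vector families~\cite{BDL,Sar} do not exclude polylogarithmic dimension. Tardos and Barrington~\cite{TB} showed that a polynomial representing OR modulo a fixed integer has unbounded degree. For a fixed modulus this already gives part (i) of our Theorem~\ref{thm:mv}. Our bounds do not depend on the modulus, and the main theorem is not about polynomials at all.

\subsection{Questions}

\begin{enumerate}
\item Let $n(t,d)$ be the largest $n$ for which there is a zero-testing $t$-server scheme of locality $d$, in the sense of Section~\ref{sec:main}. We show that $n(t,d)$ is finite, and~\cite{BPP} gives $n(2,d)\ge 2^{\Omega(d)}$. Is $n(t,d)\le 2^{O_t(d)}$? This would make the construction of~\cite{BPP} optimal among such schemes, up to the constant in the exponent.
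\item Can locality be dropped? The first case to decide is whether matching vector families over $\Z_6$ can have polylogarithmic dimension.
\end{enumerate}

\section{Main Result}\label{sec:main}

We begin with the model. Throughout, $X=X_1\times\dots\times X_n$ is a product of finite nonempty sets, and $X=\{0,1\}^n$ unless stated otherwise. For $I\subseteq[n]$ we write $x_I=(x_i)_{i\in I}$, and for Boolean $x$ we write $x^I=\prod_{i\in I}x_i$. Logarithms are to base $2$.

\begin{definition}[Layouts and local maps]
A \emph{layout} of \emph{size} $s$ consists of sets $I_1,\dots,I_s\subseteq[n]$ and finite nonempty alphabets $\Omega_1,\dots,\Omega_s$. Its \emph{locality} is $\max_j|I_j|$. Put $\Omega=\prod_j\Omega_j$, and write $i\prec j$ if $i<j$ and $I_i\subseteq I_j$.

A map $Q:X\times\Omega\to\Omega$ is \emph{local} if for every $j$,
\[
Q(x,\omega)_j=\pi(\omega_j),
\]
where $\pi$ is a permutation of $\Omega_j$ determined by $j$, $x_{I_j}$ and $(\omega_i)_{i\prec j}$.
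\end{definition}

\begin{definition}[Local schemes]\label{def:scheme}
A $t$-server \emph{local scheme} consists of a layout, local maps $Q_1,\dots,Q_t$, an abelian group $K$, a function $\Dec$ with values in $\{0,1\}$, and, for every database $f:\{0,1\}^n\to\{0,1\}$, functions
\[
P^f_{a,j}:\Omega\times\{0,1\}^{I_j}\to K\qquad(a\in[t],\ j\in[s]).
\]
To retrieve $f(x)$, the user picks a uniform $\omega\in\Omega$ and sends $Q_a(x,\omega)$ to server $a$. From the answers the user forms
\[
\sigma_f(x,\omega)=\sum_{a=1}^t\sum_{j=1}^s P^f_{a,j}\bigl(Q_a(x,\omega),\,x_{I_j}\bigr)
\]
and outputs $\Dec(x,\omega,\sigma_f(x,\omega))$. The scheme is \emph{zero-testing} if for all $f,x,\omega$ we have $\sigma_f(x,\omega)=0$ exactly when $f(x)=0$.
\end{definition}

Each query is uniformly distributed, by Lemma~\ref{lem:basic}, so privacy is automatic. A server may ignore part of its query, so the model also covers sending any function of $Q_a(x,\omega)$. A set $I_j$ that is used only to process an answer symbol can be given a one-letter alphabet. If every $j$ corresponds to a transmitted query symbol or answer symbol, then the communication is at least the size $s$. Section~\ref{sec:examples} puts the known constructions in this form.

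The following is our main theorem. It is proved in Section~\ref{sec:proof-main}.

\begin{theorem}\label{thm:main}
Fix $t\ge1$, $C\ge 1$ and $0<\varepsilon<1$, and let $n$ be sufficiently large. Consider a $t$-server local scheme of size at most $n^C$ and locality at most $n^{1-\varepsilon}$.
\begin{enumerate}[label=(\roman*)]
\item The scheme is not zero-testing.
\item If $|K|\le 2^{n^{\varepsilon/3}}$, then for uniform $f$, $x$ and $\omega$ the output equals $f(x)$ with probability at most $\frac12+2^{-n^{\varepsilon/3}}$. This remains true if the functions $P^f_{a,j}$ are also given an arbitrary hint $h(x,\omega)\in\{0,1\}^{\ell}$, where $\ell\le n^{\varepsilon/3}$.
\end{enumerate}
\end{theorem}

It rests on a statement about bounded locality, in which the size plays no role.

\begin{definition}[Terms]
A function $X\to K$ has \emph{degree at most $c$} if it is a sum of functions that each depend on at most $c$ variables. A \emph{term of degree at most $c$} is a function
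\[
(x,\omega)\mapsto P(Q(x,\omega),x),
\]
where $Q$ is a local map and $P:\Omega\times X\to K$ is such that $P(q,\cdot)$ has degree at most $c$ for every $q$.
\end{definition}

\begin{theorem}\label{thm:bounded}
For $t,d\ge1$ and $c\ge0$ there is an integer $R=R(t,d,c)$ with the following properties. Let $F:X\times\Omega\to K$ be a sum of $t$ terms of degree at most $c$, over a layout of locality at most $d$.
\begin{enumerate}[label=(\roman*)]
\item Suppose $X=\{0,1\}^n$ with $n\ge R$. If $F(x,\omega)=0$ for all $x\ne0$ and all $\omega$, then $F(0,\omega)=0$ for all $\omega$.
\item Suppose $X=X_1\times\dots\times X_R$. For every homomorphism $\chi$ from $K$ to the unit circle and every $u:X\to\{\pm1\}$,
\[
\Bigl|\E_{x,\omega}u(x)\,\chi(F(x,\omega))\Bigr|^{2^R}\ \le\ \Box(u):=\E_{x^0,x^1\in X}\ \prod_{z\in\{0,1\}^R}u(x_1^{z_1},\dots,x_R^{z_R}).
\]
\end{enumerate}
One can take $R(t,1,c)=t(c+1)$.
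\end{theorem}

The proof occupies Section~\ref{sec:terms}. Our last result is about matching vectors.

\begin{definition}[Decodable families]\label{def:mv}
Vectors $u_x,v_x\in\Z_m^k$, for $x\in\{0,1\}^n$, form a \emph{$t$-decodable matching vector family} if $\langle u_x,v_x\rangle=0$ for all $x$ and the following holds. There are a field $\F$, an element $\gamma\in\F$ with $\gamma^m=1$, and a polynomial $D\in\F[Z]$ with at most $t$ monomials and $D(1)=1$, such that for all $x\neq y$:
\begin{itemize}
\item $D(\gamma^{\langle u_x,v_y\rangle})=0$, or
\item $\F$ has prime characteristic $p$ dividing $m$, and $\langle u_x,v_y\rangle\equiv1\pmod p$.
\end{itemize}
The \emph{monomial count} of the family is the number of nonzero coefficients $w_I\in\Z_m^k$ in the unique expansion $u_x=\sum_{I\subseteq[n]}w_I\,x^I$.
\end{definition}

An $S$-matching vector family with a $t$-sparse $S$-decoding polynomial, as used in~\cite{Efr}, always satisfies the first alternative. The second accounts for the extra prime that derivatives provide in~\cite{DG,GKS}. In the construction from polynomials representing OR~\cite{BBR,Gro}, the coordinates of $u_x$ can be taken to be monomials in $x$, so the monomial count is at most the dimension $k$.

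\begin{theorem}\label{thm:mv}
The following bounds hold uniformly in $m$, $k$ and $\F$.
\begin{enumerate}[label=(\roman*)]
\item For fixed $t$, every $t$-decodable family has monomial count $n^{\omega(1)}$.
\item For large $n$, every $2$-decodable family has monomial count at least $\frac12\, n^{(\log n)/8}$.
\end{enumerate}
\end{theorem}

This is proved in Section~\ref{sec:mv}. Part (ii) uses Appendix~\ref{app:two}.

\section{Bounds for Sums of Terms}\label{sec:terms}

We first record the closure properties of local maps. We then define a game on trees, show that one differencing step is one move of the game, and deduce Theorem~\ref{thm:bounded}.

\subsection{Basic Facts about Local Maps}

Maps are composed and inverted for each fixed $x$. For example, $(Q\circ Q')(x,\omega)=Q(x,Q'(x,\omega))$.

\begin{lemma}\label{lem:basic}
Fix a layout, and let $Q$ be a local map.
\begin{enumerate}[label=(\alph*)]
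\item Let $I\subseteq[n]$ and $J=\{j:I_j\subseteq I\}$. Then $Q(x,\omega)_J$ depends only on $x_I$ and $\omega_J$, and for fixed $x_I$ it is a bijective function of $\omega_J$. In particular, $Q(x,\cdot)$ is a permutation of $\Omega$.
\item Compositions and inverses of local maps are local.
\item Substituting a constant for a variable $x_i$ in $Q$ gives a local map.
\end{enumerate}
\end{lemma}

\begin{proof}
If $j\in J$ and $i\prec j$, then $i\in J$. This gives the first claim of (a). The symbols $\omega_j$ with $j\in J$ can be recovered from $x_I$ and $Q(x,\omega)_J$ in increasing order of $j$, which gives the second.

For (b), note that $\prec$ is transitive. The $j$th symbol of $(Q\circ Q')(x,\omega)$ is $\pi(\pi'(\omega_j))$, where $\pi'$ has the required form and $\pi$ is determined by $x_{I_j}$ and the symbols $Q'(x,\omega)_i$ with $i\prec j$. Those symbols are determined by $x_{I_j}$ and $(\omega_i)_{i\prec j}$. For the inverse, let $\eta=Q(x,\omega)$, so that $\omega_j=\pi^{-1}(\eta_j)$. By induction on $j$, the symbols $\omega_i$ with $i\prec j$, and hence $\pi$, are determined by $x_{I_j}$ and $(\eta_i)_{i\prec j}$.

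Part (c) is immediate.
\end{proof}

For the rest of this section the layout has locality at most $d$. The variables will be used up in the order $x_1,x_2,\dots$. After $k$ of them have been used, we measure the similarity of two maps as follows.

\begin{definition}
For $0\le k\le n$ and $0\le i\le d$, write $Q\approx_{k,i}Q'$ if
\[
Q(x,\omega)_j=Q'(x,\omega)_j\qquad\text{for all $x$, all $\omega$, and all $j$ with }|I_j\cap[k]|<i.
\]
\end{definition}

This is an equivalence relation, and $\approx_{k,0}$ always holds. It is preserved when both maps are composed on the right with the same map. We write $\id$ for the map $(x,\omega)\mapsto\omega$.

\begin{lemma}\label{lem:similar}
Let $k<n$ and fix $e^0,e^1\in X_{k+1}$. For a local map $Q$ and $b\in\{0,1\}$, let $Q^b$ be obtained by substituting $x_{k+1}=e^b$.
\begin{enumerate}[label=(\alph*)]
\item If $Q\approx_{k,i}Q'$, then $Q^b\approx_{k+1,i}(Q')^b$.
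\item If $1\le i\le d$ and $Q\approx_{k,i-1}\id$, then $Q^0\approx_{k+1,i}Q^1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $j$ satisfy $|I_j\cap[k+1]|<i$. Then also $|I_j\cap[k]|<i$, which proves (a).

For (b) there are two cases. If $k+1\notin I_j$, the $j$th symbol of $Q$ does not depend on $x_{k+1}$. If $k+1\in I_j$, then $|I_j\cap[k]|<i-1$, so that symbol equals $\omega_j$. In both cases $Q^0$ and $Q^1$ agree at $j$.
\end{proof}

Part (b) is the source of progress, since it gains one level of similarity. At level $d$, two maps carry the same information.

\begin{lemma}\label{lem:merge}
Suppose the local maps $Q,Q'$ do not depend on $x_1,\dots,x_k$, and $Q\approx_{k,d}Q'$. Then there is a function $\psi:\Omega\to\Omega$, independent of $x$, with $Q'(x,\omega)=\psi(Q(x,\omega))$.
\end{lemma}

\begin{proof}
Let $J=\{j:I_j\subseteq[k]\}$. For $j\notin J$ we have $|I_j\cap[k]|<|I_j|\le d$, so $Q$ and $Q'$ agree at $j$. By Lemma~\ref{lem:basic}(a), both $Q(x,\omega)_J$ and $Q'(x,\omega)_J$ are bijective functions of $\omega_J$, and by hypothesis they do not involve $x$. Hence the first determines the second.
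\end{proof}

\subsection{A Game on Trees}

A \emph{tree} will mean a finite ordered rooted tree whose leaves all have depth $d+1$, or the empty tree. A \emph{move} changes a nonempty tree as follows. Let $v_0,v_1,\dots,v_{d+1}$ be the path from the root to the leftmost leaf.
\begin{enumerate}
\item For every $1\le i\le d-1$ and every sibling $z$ of $v_i$, replace the list of subtrees hanging from $z$ by two copies of that list.
\item Delete the leaf $v_{d+1}$. Then, going up the path, delete each vertex that has no children left.
\end{enumerate}
A move may enlarge the tree considerably. As in the hydra game of Kirby and Paris~\cite{KP}, the process still ends.

\begin{lemma}\label{lem:game}
Every tree becomes empty after finitely many moves.
\end{lemma}

\begin{proof}
A vertex that lies on the leftmost path stays on it until it is deleted. Say that a vertex of depth $d+1-h$ has height $h$. Define $A_1(M)=M$, and for $h\ge2$ define $A_h(M)=r_M$, where
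\[
r_0=0,\qquad r_{l+1}=r_l+A_{h-1}(2^{r_l}M).
\]
We claim that if a vertex $v$ of height $h\ge1$ is on the leftmost path, and every vertex of its subtree has at most $M$ children, then $v$ is deleted within $A_h(M)$ moves.

For $h=1$, each move removes one child of $v$. For $h\ge2$, the vertex $v$ gains no children, and its children are deleted from left to right. While a child waits, its own number of children at most doubles in each move, and every vertex strictly below it still has at most $M$ children. So if the first $l$ children are gone within $r_l$ moves, the next one is gone within a further $A_{h-1}(2^{r_l}M)$ moves, by induction on $h$. This proves the claim. Apply it to the root.
\end{proof}

Let $\T_0$ be the tree in which the root has $t$ children, every vertex of depth $1,\dots,d-1$ has one child, and every vertex of depth $d$ has $c+1$ children. Let $\T_k$ be the tree after $k$ moves, and define
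\[
R(t,d,c)=\min\{k:\T_k\text{ is empty}\}.
\]
For $d=1$ nothing is ever copied, so $R(t,1,c)=t(c+1)$.

\subsection{One Differencing Step}

\begin{definition}\label{def:represent}
A tree \emph{represents $F:X\times\Omega\to K$ at time $k$} if
\[
F(x,\omega)=\sum_{w}P_w(Q_w(x,\omega),x),
\]
with one term for each vertex $w$ of depth $d$, such that:
\begin{enumerate}[label=(R\arabic*)]
\item $P_w$ and $Q_w$ do not depend on $x_1,\dots,x_k$;
\item the degree of the term at $w$ is less than the number of children of $w$;
\item if $w$ and $w'$ have a common ancestor of depth $i$, then $Q_w\approx_{k,i}Q_{w'}$.
\end{enumerate}
\end{definition}

The tree $\T_0$ represents, at time $0$, every sum of $t$ terms of degree at most $c$. Indeed, its distinct vertices of depth $d$ have only the root as a common ancestor. The empty tree represents only the zero function.

\begin{lemma}\label{lem:step}
Suppose a nonempty tree $\T$ represents $F$ at time $k<n$, and let $\T'$ be the result of one move. There is a local map $\Phi$, not depending on $x_1,\dots,x_k$, with the following property. Put $G(x,\eta)=F(x,\Phi(x,\eta))$. Then for all $e^0,e^1\in X_{k+1}$, the tree $\T'$ represents
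\[
F'=G|_{x_{k+1}=e^0}-G|_{x_{k+1}=e^1}
\]
at time $k+1$.
\end{lemma}

\begin{proof}
Let $v_0,\dots,v_{d+1}$ be the leftmost path, and take $\Phi=Q_{v_d}^{-1}$. Replacing each $Q_w$ by $Q_w\circ\Phi$ gives a representation of $G$ by $\T$, by Lemma~\ref{lem:basic}(b). So we may work with $G$ and assume that $Q_{v_d}=\id$. By (R3),
\begin{equation}\label{eq:path}
Q_w\approx_{k,i}\id\qquad\text{whenever $w$ lies below $v_i$.}
\end{equation}
Let a superscript $b$ denote the substitution $x_{k+1}=e^b$. The vertex $w$ contributes
\begin{equation}\label{eq:split}
P_w^0(Q_w^0(x,\eta),x)-P_w^1(Q_w^1(x,\eta),x)
\end{equation}
to $F'$. We place these contributions on $\T'$ in three cases.
\begin{itemize}
\item {\bf Case 1:} $w=v_d$. Both maps in~\eqref{eq:split} are $\id$, so the contribution is the single term $P_w^0(\eta,x)-P_w^1(\eta,x)$. Suppose $w$ has $r$ children, and write $P_w(\eta,\cdot)$ as a sum of functions of at most $r-1$ variables each. Those not involving $x_{k+1}$ cancel, and the others lose a variable. If $r\ge2$, the new term has degree less than $r-1$, and we keep it at $v_d$. If $r=1$, it is zero, and $v_d$ has been deleted.

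\item {\bf Case 2:} $w$ is a sibling of $v_d$. By~\eqref{eq:path} and Lemma~\ref{lem:similar}(b), $Q_w^0\approx_{k+1,d}Q_w^1$. Lemma~\ref{lem:merge} gives $Q_w^1=\psi\circ Q_w^0$ with $\psi$ independent of $x$. So~\eqref{eq:split} is a single term, with map $Q_w^0$ and function $P_w^0(q,x)-P_w^1(\psi(q),x)$. Its degree has not increased, and we keep it at $w$.

\item {\bf Case 3:} $w$ lies below a sibling of $v_i$, for some $1\le i\le d-1$. Then $w$ has two copies in $\T'$. The first receives the term with map $Q_w^0$, and the second receives the negated term with map $Q_w^1$.
\end{itemize}
Conditions (R1) and (R2) hold by construction. For (R3), take two distinct vertices of depth $d$ in $\T'$, with maps $Q_w^b$ and $Q_{w'}^{b'}$. Let $z$ be their lowest common ancestor, and let $i\le d-1$ be its depth. It suffices to prove that $Q_w^b\approx_{k+1,i}Q_{w'}^{b'}$.

If $z=v_i$, then~\eqref{eq:path} and Lemma~\ref{lem:similar}(a) show that both maps are $\approx_{k+1,i}\id$.

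If $z$ is a sibling of $v_i$, then $Q_w\approx_{k,i}Q_{w'}$, and $Q_{w'}\approx_{k,i-1}\id$ by~\eqref{eq:path}. The two parts of Lemma~\ref{lem:similar} give
\[
Q_w^b\approx_{k+1,i}Q_{w'}^b\approx_{k+1,i}Q_{w'}^{b'}.
\]

Otherwise $z$ lies inside one copy of a duplicated subtree. Then $b=b'$, and $w,w'$ had a common ancestor of depth $i$ in $\T$. So Lemma~\ref{lem:similar}(a) applies.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:bounded}}

\begin{proof}[Proof of (i)]
Suppose that $F$ vanishes for all $x\ne0$, but $F(0,\cdot)$ is not identically zero. We construct $F_0=F,F_1,\dots,F_R$ such that:
\begin{itemize}
\item $\T_k$ represents $F_k$ at time $k$;
\item $F_k(x,\omega)=0$ whenever one of $x_{k+1},\dots,x_n$ is nonzero;
\item $F_k(0,\cdot)$ is not identically zero.
\end{itemize}
Given $F_k$ with $k<R$, apply Lemma~\ref{lem:step} with $e^0=0$ and $e^1=1$, and call the result $F_{k+1}$. The restriction $G|_{x_{k+1}=1}$ is zero, so $F_{k+1}=G|_{x_{k+1}=0}$. This gives the second property. The third holds because $F_{k+1}(0,\eta)=F_k(0,\Phi(0,\eta))$ and $\Phi(0,\cdot)$ is a permutation.

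Since $\T_R$ is empty, $F_R=0$. This contradicts the third property.
\end{proof}

\begin{proof}[Proof of (ii)]
Let $e=(e_1^0,e_1^1,\dots,e_k^0,e_k^1)$ list two values for each of the first $k$ variables. Put
\[
u_e(x)=\prod_{z\in\{0,1\}^k}u(e_1^{z_1},\dots,e_k^{z_k},x_{k+1},\dots,x_R).
\]
Let $F_e$ be obtained from $F$ by $k$ applications of Lemma~\ref{lem:step} with these pairs of values. Then $\T_k$ represents $F_e$ at time $k$. Define
\[
\mu_e=\E_{x,\omega}u_e(x)\chi(F_e(x,\omega)),\qquad J_k=\E_e\mu_e,
\]
where the last average is over all lists of $k$ pairs.

Fix $e$ with $k<R$, and let $G$ be the function that Lemma~\ref{lem:step} associates with $F_e$. Since $\Phi(x,\cdot)$ is a permutation, $\mu_e=\E_{x,\eta}u_e(x)\chi(G(x,\eta))$. By the Cauchy--Schwarz inequality,
\[
|\mu_e|^2\ \le\ \E_{x_{k+2},\dots,x_R,\,\eta}\Bigl|\E_{x_{k+1}}u_e(x)\chi(G(x,\eta))\Bigr|^2\ =\ \E_{e^0,e^1\in X_{k+1}}\mu_{(e,e^0,e^1)}.
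\]
Averaging over $e$ gives $|J_k|^2\le J_{k+1}$, and hence $|J_0|^{2^R}\le J_R$. For $k=R$ every $F_e$ is zero, so $J_R=\Box(u)$.
\end{proof}

Here is what part (i) says in the setting of~\cite{GK}.

\begin{corollary}\label{cor:phases}
Let $\F$ be a field and let $\gamma\in\F$ satisfy $\gamma^m=1$. For $a\in[t]$, let $g_a:\{0,1\}^n\to\Z_m$ be a polynomial of degree at most $d$, and let $p_a:\{0,1\}^n\to\F$ be a polynomial of degree at most $c$. If
\[
\Delta(x)=\sum_{a=1}^tp_a(x)\,\gamma^{g_a(x)}
\]
is a delta function, then $n<R(t,d,c)$.
\end{corollary}

\begin{proof}
Write $g_a(x)=\sum_{|I|\le d}g_{a,I}x^I$. Use one symbol with alphabet $\Z_m$ for each set $I$ of size at most $d$, and put
\[
Q_a(x,\omega)_I=\omega_I+g_{a,I}x^I,\qquad P_a(q,x)=p_a(x)\,\gamma^{\sum_Iq_I}.
\]
These $t$ terms add up to $\gamma^{\sum_I\omega_I}\Delta(x)$. Apply Theorem~\ref{thm:bounded}(i).
\end{proof}

With $d=1$ and $c=0$ the conclusion is $t\ge n+1$, the Fourier sparsity bound of~\cite{GK}.

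\section{From Sums of Terms to PIRs}

A random restriction turns a scheme of polynomial size into one of bounded locality. We use this to prove Theorems~\ref{thm:main} and~\ref{thm:mv}, and then check that the known schemes are local.

\subsection{Local Schemes}\label{sec:proof-main}

\begin{lemma}\label{lem:blocks}
Fix $C\ge1$, $0<\varepsilon<1$, and integers $d\ge 2C/\varepsilon$ and $R\ge1$. Let $n$ be sufficiently large. For any family of at most $n^C$ subsets of $[n]$, each of size at most $n^{1-\varepsilon}$, there are disjoint blocks $B_1,\dots,B_R\subseteq[n]$ of size $b=\lfloor n^{\varepsilon/2}\rfloor$ such that each set of the family meets at most $d$ blocks.
\end{lemma}

\begin{proof}
Fill the $Rb$ places of the blocks by a uniformly random injection into $[n]$. Any $d+1$ given places all land in a given set of the family with probability at most $n^{-\varepsilon(d+1)}$. So the probability of failure is at most
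\[
n^C(Rb)^{d+1}n^{-\varepsilon(d+1)}\le R^{d+1}n^{C-\varepsilon(d+1)/2}\le R^{d+1}n^{-\varepsilon/2}<1.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $d=\lceil 2C/\varepsilon\rceil$ and $R=R(t,d,d)$. Choose blocks as in Lemma~\ref{lem:blocks} for the sets $I_1,\dots,I_s$.

Fix the bits of $x$ outside the blocks in any way, and regard each block as one variable with values in $\{0,1\}^b$. Replace each $I_j$ by the set of blocks that it meets. Inclusions between the sets are preserved, so the maps $Q_a$ remain local, now with locality at most $d$. Each $P^f_{a,j}(q,\cdot)$ depends on at most $d$ blocks. Therefore the restriction of $\sigma_f$ is a sum of $t$ terms of degree at most $d$. The same holds for $\sigma_f-\sigma_{f'}$, because the maps $Q_a$ do not depend on the database.

(i) Set the outside bits to zero, and restrict each block to two values, zero and one nonzero string. Let $f$ be the indicator of the origin. If the scheme were zero-testing, the restriction of $\sigma_f$ would contradict Theorem~\ref{thm:bounded}(i).

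(ii) For $\alpha\in\{0,1\}^\ell$, let $\sigma_f^\alpha$ be the sum formed when the hint is replaced by the constant $\alpha$. The discussion above applies to each $\sigma_f^\alpha$. Write the success probability as $(1+\delta)/2$. Expand the decoder in the characters of $K$:
\[
(-1)^{\Dec(x,\omega,\sigma)}=\sum_\chi c_\chi(x,\omega)\chi(\sigma),\qquad\sum_\chi|c_\chi(x,\omega)|^2=1.
\]
Then
\[
\delta=\E_{x,\omega}\ \sum_{\alpha,\chi}\mathbf 1[h(x,\omega)=\alpha]\,c_\chi(x,\omega)\ \E_f\,(-1)^{f(x)}\chi(\sigma^\alpha_f(x,\omega)).
\]
Apply the Cauchy--Schwarz inequality and expand the square, using an independent copy $f'$ of $f$:
\begin{equation}\label{eq:cs}
\delta^2\le\sum_{\alpha,\chi}\ \E_{f,f'}\ \E_{x,\omega}\,(-1)^{f(x)+f'(x)}\,\chi\bigl(\sigma^\alpha_f(x,\omega)-\sigma^\alpha_{f'}(x,\omega)\bigr).
\end{equation}
Fix the outside bits, and let $u$ be the restriction of $(-1)^{f+f'}$. By Theorem~\ref{thm:bounded}(ii), the average in~\eqref{eq:cs} over the blocks and $\omega$ has absolute value at most $\Box(u)^{1/2^R}$.

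As $f$ and $f'$ vary, $u$ is a uniformly random sign function. If $x^0$ and $x^1$ differ in every block, the $2^R$ points in the definition of $\Box(u)$ are distinct, and the product has mean zero. Hence $\E\Box(u)\le R2^{-b}$. By Jensen's inequality and~\eqref{eq:cs},
\[
\delta^2\le 2^\ell\,|K|\,(R2^{-b})^{1/2^R}\le R\cdot 2^{\,2n^{\varepsilon/3}-b/2^R}.
\]
Since $R$ is a constant and $b=\lfloor n^{\varepsilon/2}\rfloor$, this is at most $2^{-2n^{\varepsilon/3}}$ for large $n$.
\end{proof}

\subsection{Matching Vector Families}\label{sec:mv}

\begin{proof}[Proof of Theorem~\ref{thm:mv}]
Let $n\ge64$ and $d\ge1$, and suppose the monomial count is less than $\frac12n^{(d+1)/2}$. Put each $i\in[n]$ in a set $L$ independently with probability $n^{-1/2}$. The probability that $L$ contains some $I$ with $|I|>d$ and $w_I\ne0$ is less than $\frac12$. By Chebyshev's inequality, $|L|<\sqrt n/2$ has probability at most $4/\sqrt n\le\frac12$. Fix $L$ for which neither event occurs, and set all bits outside $L$ to zero.

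Now $g(x)=\langle u_x,v_0\rangle$ is a polynomial of degree at most $d$ on $\{0,1\}^L$. If $\F$ has prime characteristic $p$ dividing $m$, let $A(x)=1-g(x)\bmod p$. Otherwise let $A=1$. By Definition~\ref{def:mv},
\[
\Delta(x)=A(x)\,D(\gamma^{g(x)})
\]
is a delta function on $\{0,1\}^L$.

(i) Expanding $D$ into its monomials and applying Corollary~\ref{cor:phases} gives $\sqrt n/2<R(t,d,d)$. For each fixed $d$ this fails when $n$ is large. So the monomial count is eventually at least $\frac12n^{(d+1)/2}$, for every $d$.

(ii) Write $D(Z)=c_1Z^{b_1}+c_2Z^{b_2}$. Then $c_1A(x)\gamma^{(b_1-b_2)g(x)}+c_2A(x)$ is also a delta function. Proposition~\ref{prop:two}, with $c=d$, gives $\sqrt n/2\le 2^{d+1}d$. For $d=\lfloor(\log n)/4\rfloor$ this fails when $n$ is large. So the monomial count is at least $\frac12n^{(d+1)/2}\ge\frac12n^{(\log n)/8}$.
\end{proof}

\subsection{The Known Schemes Are Local}\label{sec:examples}

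\begin{example}[Schemes based on lines]\normalfont
In~\cite{Efr,DG,GKS}, written additively, server $a$ receives $\omega+b_au_x$, where $\omega$ is a uniform vector and $b_a$ is a fixed scalar. With the families of~\cite{BBR,Gro}, the $j$th coordinate of $u_x$ is a monomial $x^{I_j}$, so these maps are local. The user multiplies each answer symbol by a constant or by a coordinate of $u_x$, after factors that the server could have applied itself. The products add up to $f(x)$ times a nonzero factor, so the schemes are zero-testing. The Reed--Muller schemes, with or without derivatives~\cite{CGKS,WY}, have the same form when $x$ is encoded block by block.
\end{example}

\begin{example}[The scheme of Ball, Podolskii and Prior]\normalfont
In~\cite{BPP}, the randomness $\omega$ consists of mask bits $\alpha_1,\dots,\alpha_n$ and pads in a prime field. One server receives $\omega$. The other receives the string $\tau$ consisting of the bits $x_i\oplus\alpha_i$ and words
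\[
\beta+(-1)^{x_i\oplus\alpha_i}\,\xi,
\]
where $\beta$ is a fresh pad and $\xi$ is a mask bit or a binary digit of an earlier pad.

Give $\alpha_i$ the set $\{i\}$. Give $\beta$ the set $\{i\}\cup I$, where $I$ is the set of the symbol from which $\xi$ is taken. Both query maps are then local, and each stage of the construction increases the locality by at most one. The decoding identity of~\cite{BPP} is
\[
f(x)=a_f(\tau)+\sum_{|T|=O(\log n)}c_{f,T}(\omega)\,(-1)^{\sum_{i\in T}(x_i\oplus\alpha_i)}.
\]
After adding the sets $T$ to the layout, this is a zero-testing local scheme. It has locality $O(\log n)$ and size $n^{O(\log n)}$.

One might hope to reach size $n^{O(1)}$ by keeping a well-chosen subfamily of the words, by using more stages with fewer words in each, by adding a constant number of servers, or by finding better functions for the servers to compute. Theorem~\ref{thm:main} excludes every combination of these changes, as long as the locality stays below $n^{1-\varepsilon}$.
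\end{example}

\begin{thebibliography}{CGKS98}

\bibitem[BBR94]{BBR} D.~A.~M. Barrington, R. Beigel and S. Rudich. Representing Boolean functions as polynomials modulo composite numbers. \emph{Computational Complexity} 4, 1994.

\bibitem[BDL13]{BDL} A. Bhowmick, Z. Dvir and S. Lovett. New bounds for matching vector families. \emph{STOC}, 2013.

\bibitem[Ber87]{Ber} V. Bergelson. Weakly mixing PET. \emph{Ergodic Theory and Dynamical Systems} 7, 1987.

\bibitem[BL99]{BL} V. Bergelson and A. Leibman. Set-polynomials and polynomial extension of the Hales--Jewett theorem. \emph{Annals of Mathematics} 150, 1999.

\bibitem[BNS92]{BNS} L. Babai, N. Nisan and M. Szegedy. Multiparty protocols, pseudorandom generators for logspace, and time-space trade-offs. \emph{Journal of Computer and System Sciences} 45, 1992.

\bibitem[BPP26]{BPP} M. Ball, V. Podolskii and M. Prior. Quasipolynomial-size private simultaneous messages, improved PIR and LDC. arXiv:2612.15483, 2026.

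\bibitem[CGKS98]{CGKS} B. Chor, O. Goldreich, E. Kushilevitz and M. Sudan. Private information retrieval. \emph{Journal of the ACM} 45, 1998.

\bibitem[DG15]{DG} Z. Dvir and S. Gopi. 2-server PIR with sub-polynomial communication. \emph{STOC}, 2015.

\bibitem[Efr09]{Efr} K. Efremenko. 3-query locally decodable codes of subexponential length. \emph{STOC}, 2009.

\bibitem[GK26]{GK} F. Ghasemi and S. Kopparty. Fourier sparsity of delta functions and matching vector PIRs. \emph{ITCS}, 2026.

\bibitem[GKS25]{GKS} F. Ghasemi, S. Kopparty and M. Sudan. Improved PIR schemes using matching vectors and derivatives. \emph{STOC}, 2025.

\bibitem[GR26]{GR} A. Gupte and S. Ragavan. Exponentially fewer-server PIR from sparser $S$-decoding polynomials. arXiv:2607.22033, 2026.

\bibitem[Gro00]{Gro} V. Grolmusz. Superpolynomial size set-systems with restricted intersections mod 6 and explicit Ramsey graphs. \emph{Combinatorica} 20, 2000.

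\bibitem[KP82]{KP} L. Kirby and J. Paris. Accessible independence results for Peano arithmetic. \emph{Bulletin of the London Mathematical Society} 14, 1982.

\bibitem[Lei98]{Lei} A. Leibman. Multiple recurrence theorem for measure preserving actions of a nilpotent group. \emph{Geometric and Functional Analysis} 8, 1998.

\bibitem[RY06]{RY} A. Razborov and S. Yekhanin. An $\Omega(n^{1/3})$ lower bound for bilinear group based private information retrieval. \emph{FOCS}, 2006.

\bibitem[Sar26]{Sar} S. Saraogi. Improved subexponential upper bounds for 3-restricted matching vector families. arXiv:2608.27859, 2026.

\bibitem[TB98]{TB} G. Tardos and D.~A.~M. Barrington. A lower bound on the MOD 6 degree of the OR function. \emph{Computational Complexity} 7, 1998.

\bibitem[WdW05]{WdW} S. Wehner and R. de Wolf. Improved lower bounds for locally decodable codes and private information retrieval. \emph{ICALP}, 2005.

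\bibitem[WY05]{WY} D. Woodruff and S. Yekhanin. A geometric approach to information-theoretic private information retrieval. \emph{CCC}, 2005.

\bibitem[Yek08]{Yek} S. Yekhanin. Towards 3-query locally decodable codes of subexponential length. \emph{Journal of the ACM} 55, 2008.

\end{thebibliography}

\appendix

\section{A sharper bound for two terms over a field}\label{app:two}

When there are only two terms and they take values in a field, we can multiply them together instead of subtracting. The number of terms then stays at two, and the bound becomes singly exponential.

\begin{proposition}\label{prop:two}
Let $p,q:\{0,1\}^n\to\F$ be polynomials of degree at most $c$, and let
\[
\Lambda(x)=\prod_{|I|\le d}\lambda_I^{\,x^I},\qquad\lambda_I\in\F^\times.
\]
If $p\Lambda-q$ is a delta function, then $n\le(2^{d+1}-1)c+d$.
\end{proposition}

\begin{proof}
We use induction on $d$. A delta function on $\{0,1\}^n$ is a nonzero multiple of $\prod_i(1-x_i)$, and so has degree $n$. This settles the case $d=0$.

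Let $d\ge1$. We may assume $n\ge c+1$. We may also assume $p(0)\ne0$, since otherwise $q(0)\ne0$ and we can replace $(p,q,\Lambda)$ by $(q,p,\Lambda^{-1})$. As $p$ has degree at most $c$, its restriction to the vectors supported on the first $c+1$ coordinates is not a delta function. Hence some nonzero Boolean vector $a$ supported there has $p(a)\ne0$.

Let $y$ range over the Boolean vectors supported on the other $n-c-1$ coordinates, and put
\[
p'(y)=p(y)\,q(y+a),\qquad q'(y)=q(y)\,p(y+a),\qquad\Lambda'(y)=\frac{\Lambda(y)}{\Lambda(y+a)}.
\]
The polynomials $p'$ and $q'$ have degree at most $2c$. The factors of $\Lambda$ that involve none of the first $c+1$ variables cancel in $\Lambda'$, so $\Lambda'$ has the same form as $\Lambda$ with $d-1$ in place of $d$. Since $y+a\ne0$, we have $q(y+a)=p(y+a)\Lambda(y+a)$, and therefore
\[
p'(y)\Lambda'(y)-q'(y)=p(y+a)\bigl(p(y)\Lambda(y)-q(y)\bigr).
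\]
This is a delta function of $y$, because $p(a)\ne0$. By induction,
\[
n-c-1\le(2^d-1)\cdot2c+d-1,
\]
which is the claimed bound.
\end{proof}

\end{document}
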